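# Communication complexity of approximate Nash equilibria: a direct reduction from disjointness

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Babichenko and Rubinstein: for a constant $\epsilon>0$, the randomized communication complexity of $\epsilon$-Nash equilibrium in two-player $N\times N$ games is $N^{\Omega(1)}$, and that of $(\epsilon,\epsilon)$-weak approximate Nash equilibrium in $n$-player binary-action games is $2^{\Omega(n)}$. Both bounds come from one elementary reduction from set disjointness. The proof uses no simulation theorem and constructs no Brouwer function.

## 1 Introduction

Approximate Nash equilibria are hard to find in the computational, query and communication models. Lower bounds in the last model need no complexity assumption, and they allow every player unlimited computation on her own payoffs. The basic result is due to Babichenko and Rubinstein [BR16].

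**Theorem** (Main Theorem, informal). *For some constant $\epsilon>0$, every randomized protocol needs:*

**2-player** *$N^{\Omega(1)}$ bits to find an $\epsilon$-Nash equilibrium of an $N\times N$ game.*

**$n$-player** *$2^{\Omega(n)}$ bits to find a profile in a binary-action game at which all but an $\epsilon$-fraction of the players are $\epsilon$-best replying.*

The earlier proofs that we know of use two substantial tools. The first is a simulation theorem, which transfers a query lower bound to communication. The second is a geometric embedding of paths into a Lipschitz self-map of a cube [HPV89, Rub16]. Ganor, Karthik and Pálvölgyi [GKP19] asked for a more straightforward proof, ideally one without a simulation theorem.

This paper removes both tools. The only outside results we use are the classical lower bound for set disjointness and Hoeffding's inequality.

### 1.1 Uncoupled dynamics

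A learning dynamic is *uncoupled* if no player sees the payoffs of the others. Such a dynamic can be run as a communication protocol, so communication lower bounds limit its speed of convergence [CS04, HM10]. This is how [BR16] rule out fast convergence to approximate equilibria. Their deduction uses only the statement of the Main Theorem, so it can equally rest on the proof given here.

### 1.2 Techniques

The simplest earlier route that we know is that of [GKP19], which builds on Göös and Rubinstein [GR18]. The table compares its steps with ours.

| Task | Route of [GKP19] | This paper |
|---|---|---|
| Hide the end of a line | Critical block sensitivity, degree reduction, and the simulation theorem of [GP14] (itself a reduction from disjointness) | One random relabelling of a disjointness instance (Lemma 4.2) |
| Exclude solutions away from the ends | The Brouwer function of [HPV89, Rub16] | One payoff formula, checked in three cases (Lemma 4.3) |
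| Split the instance into payoffs | Reduction to a composition of two Lipschitz maps, then an imitation game | One game between two teams of bettors, serving both theorems (Lemmas 4.4 and 4.5) |

The main new ingredient is the payoff formula. It defines a *population game* whose strategies are the vertices of a graph, together with one outside option. Every approximate equilibrium of this game points to the end of a line.

Several ideas are borrowed.

- Planting a solution and hiding it by symmetry is the method of Raz and Wigderson [RW92]. Lemma 4.2 is a variant of their lower bound for matching.
- Pushing forward on a line and backward at some distance from it comes from [HPV89].
- Giving each vertex its own coordinate and adding an apex was suggested by the fixed-point-free Lipschitz maps of Lin and Sternfeld [LS85].
- Having one side copy while the other responds is the imitation game of McLennan and Tourky [MT05], used for lower bounds in [Bab14, RW16, BR16].
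- Error-correcting codes, and unary encodings of numbers by binary-action players, already appear in [BR16], following [Rub16, Bab14].

### 1.3 Additional related literature

Göös and Rubinstein [GR18] raised the two-player bound to $N^{2-o(1)}$. We do not recover that improvement: as in [BR16], our exponent is a small constant. Roughgarden [Rou18] gives an exposition of the two-player proof of [BR16] for deterministic protocols.

Ganor and Karthik [GK18] reduce disjointness directly to a game played on the vertices of a graph. Their proof also avoids simulation theorems, but it applies to accuracy $1/\mathsf{poly}(N)$.

## 2 Results and proof overview

In the two-player problem, Alice and Bob each hold the payoff function of one player.

**Theorem 2.1.** *There is a constant $\epsilon>0$ such that, for all large $N$, every randomized protocol that finds an $\epsilon$-Nash equilibrium in two-player $N\times N$ games communicates at least $N^{\epsilon}$ bits.*

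In the $n$-player problem, the players are split into two fixed groups. Alice holds the payoff functions of one group and Bob those of the other. A lower bound for this problem also holds when each player is a separate party.

**Theorem 2.2.** *There is a constant $\epsilon>0$ such that, for all large $n$, every randomized protocol that finds an $(\epsilon,\epsilon)$-weak approximate Nash equilibrium in $n$-player binary-action games communicates at least $2^{\epsilon n}$ bits.*

Both theorems hold even if each party has to learn only the mixed actions of its own players.

### 2.1 Overview of the proofs

**A hard end-of-line problem.** Alice holds a permutation $\pi$, and Bob holds sets $X,Y$ with $|X|=|Y|+1$. Then $\pi(X)\ne Y$, but it is hard to find a witness. Adding edges known to Bob turns the witnesses into the ends of lines in a directed graph.

**A population game.** A unit of mass is spread over the vertices and an outside option $*$. The outside option pays $0.8$. A vertex pays the mass on itself and its two neighbours, with a tilt that depends on the mass at $*$.

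- If the mass at $*$ is below $0.1$, the tilt makes the first occupied vertex of a line worse than its successor.
- If it is above $0.1$, the tilt makes the last occupied vertex worse than its predecessor. A bonus at the known source prevents an equilibrium there.
- If it is about $0.1$, there is almost no tilt. The remaining mass must then gather around one vertex. That vertex pays about $0.9$, so nobody should stay at $*$.

Thus an equilibrium is possible only where a successor or a predecessor is missing.

**Two teams.** A team of logarithmically many binary-action players can report a distribution, up to a small constant error in each entry, by accepting or declining bets. Bob's team reports a distribution $z$. Alice's team reports $z$ back, together with a copy permuted by $\pi$. From this report Bob can estimate all payoffs of the population game and select a best strategy. His team bets on which strategy is selected. In equilibrium, therefore, $z$ is a distribution over approximate best replies to itself.

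## 3 Preliminaries

**Notation.** We write $\Delta(W)$ for the set of probability distributions on a finite set $W$, and $e_w$ for the point mass at $w$. The mass that $p$ gives to a set $T$ is $p(T)$. Throughout, $\|\cdot\|$ is the maximum norm.

### 3.1 Notions of approximate Nash equilibrium

Payoffs lie in $[-1,1]$; rescaling them to $[0,1]$ only halves $\epsilon$. A player's *regret* at a mixed profile is the largest gain in expected payoff that she can obtain by deviating alone.

A profile is an *$\epsilon$-Nash equilibrium* if every regret is at most $\epsilon$. It is an *$(\epsilon,\epsilon)$-weak approximate Nash equilibrium* [BPR16] if at most an $\epsilon$-fraction of the players have regret above $\epsilon$.

### 3.2 Set disjointness

Protocols may use public coins and must succeed with probability at least $2/3$ on every input.

**Theorem 3.1** ([KS92, Raz92]). *If Alice holds $I\subseteq[m]$ and Bob holds $J\subseteq[m]$, then every randomized protocol that decides whether $I\cap J=\emptyset$ communicates $\Omega(m)$ bits.*

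## 4 Proofs

Sections 4.1, 4.2 and 4.3 each prove one lemma. Section 4.4 combines them in a game, and Sections 4.5 and 4.6 deduce the two theorems.

### 4.1 A communicationally hard end-of-line problem

**Definition 4.1** (Mismatch). Let $M=2m+1$.

**Input:** Alice holds a permutation $\pi$ of $[M]$. Bob holds $X,Y\subseteq[M]$ with $|X|=|Y|+1$.

**Output:** An element $i$ for which exactly one of $i\in X$ and $\pi(i)\in Y$ holds.

**Lemma 4.2.** *The randomized communication complexity of Mismatch is $\Omega(M)$.*

*Proof.* Identify $[M]$ with $\{-m,\dots,m\}$. Given a disjointness instance $(I,J)$, let $\pi$ exchange $j$ and $-j$ for every $j\in I$ and fix all other elements. Let $X=J\cup\{0\}$ and $Y=J$. The solutions are $0$ and the elements $\pm j$ with $j\in I\cap J$.

The parties publicly draw independent uniform permutations $\lambda,\rho$. They run a protocol for Mismatch on
$$(\rho\pi\lambda^{-1},\ \lambda(X),\ \rho(Y)),$$
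whose solutions are the images under $\lambda$ of the original ones. They accept if the output is $\lambda(0)$.

If $I\cap J=\emptyset$, then $\lambda(0)$ is the only solution, so they accept with probability at least $2/3$.

Suppose that $j\in I\cap J$. Exchange the values $\lambda(0)$ and $\lambda(j)$, and also the values $\rho(\pi(0))$ and $\rho(\pi(j))$. This preserves the distribution of $(\lambda,\rho)$ and leaves $\rho\pi\lambda^{-1}$ unchanged. It also leaves $\lambda(X)$ and $\rho(Y)$ unchanged, since $0,j\in X$ and $\pi(0),\pi(j)\notin Y$. Hence the outputs $\lambda(0)$ and $\lambda(j)$ are equally likely, and the parties accept with probability at most $1/2$.

A constant number of repetitions therefore decides disjointness, and Theorem 3.1 applies. □

**The graph.** Given an instance of Mismatch, Bob fixes $x_0\in X$ and a bijection $\tau:Y\to X\setminus\{x_0\}$. Let $G$ be the directed graph on
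$$V=(X\times\{1\})\cup(Y\times\{2,3,4\})$$
with the edges
$$(x,1)\to(\pi(x),2)\qquad\text{for } x\in X \text{ with } \pi(x)\in Y,$$
$$(y,2)\to(y,3)\to(y,4)\to(\tau(y),1)\qquad\text{for } y\in Y.$$
Every vertex $v$ has at most one predecessor $v^-$ and at most one successor $v^+$. Every cycle has at least four vertices. The *origin* $o=(x_0,1)$ has no predecessor. We write $\mathcal N(v)$ for the set consisting of $v$ and its neighbours.

An *end* is a vertex with no successor, or a vertex other than $o$ with no predecessor. Thus an end is either $(x,1)$ with $x\in X$ and $\pi(x)\notin Y$, or $(y,2)$ with $y\in Y$ and $\pi^{-1}(y)\notin X$. In both cases it yields a solution of Mismatch.

### 4.2 Embedding the lines in a population game

The strategies are the vertices of $G$ and an outside option $*$. For $z\in\Delta(V\cup\{*\})$, put $s=0.1-z_*$ and define
$$
u_*(z)=0.8,\qquad
u_v(z)=(1+s)\,z_{v^-}+z_v+(1-s)\,z_{v^+}+\mathbf 1[v=o]\max(-s,0).\tag{1}
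$$
A missing neighbour has mass $0$. Note that $1+s$ and $1-s$ lie in $[0,2]$.

**Lemma 4.3.** *Let $\delta=10^{-3}$. If*
$$\max_w u_w(z)-\sum_w z_wu_w(z)\le\delta^2,$$
*where $w$ ranges over $V\cup\{*\}$, then some end $v$ has $u_v(z)>3/4$.*

*Proof.* Call a strategy *good* if its payoff is within $\delta$ of the maximum. We use three facts.

- **(a)** The strategies that are not good have total mass at most $\delta$, by Markov's inequality.
- **(b)** Every good strategy pays at least $0.8-\delta>3/4$.
- **(c)** If $z_*>\delta$, then $*$ is good by (a), so no strategy pays more than $0.8+\delta$.

By (b) it suffices to find a good end. Assume that there is none.

The payoffs around a cycle sum to three times its mass, hence to at most $3$. A cycle has at least four vertices, so by (b) they are not all good. Consequently, walking backward from any good vertex leads to a *first* vertex: a good vertex with no good predecessor. Walking forward leads to a *last* vertex: a good vertex with no good successor.

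**Case 1: $s<-0.01$.** Suppose that some vertex other than $o$ is good. Walk forward from it to a last vertex $\ell\neq o$. As $\ell$ is not an end, $\ell^-$ exists. By (1) and (a),
$$u_\ell\le(1+s)z_{\ell^-}+z_\ell+2\delta,\qquad u_{\ell^-}\ge z_{\ell^-}+(1-s)z_\ell .$$
The first inequality and (b) give $z_{\ell^-}+z_\ell>1/2$. Hence
$$u_{\ell^-}-u_\ell\ge|s|(z_{\ell^-}+z_\ell)-2\delta>\delta,$$
which is impossible because $\ell$ is good. So only $o$ and $*$ can be good, and by (a),
$$u_o\ge z_o-s=z_o+z_*-0.1\ge0.9-\delta.$$
Since $z_*>0.11$, this contradicts (c).

In the two remaining cases $s\ge-0.01$, that is, $z_*\le0.11$. By (a) some vertex is good, so there is a first vertex $f$. As $f$ is not an end, $f^+$ exists. By (1) and (a),
$$u_f\le z_f+(1-s)z_{f^+}+2\delta+\max(-s,0),\qquad u_{f^+}\ge(1+s)z_f+z_{f^+}.\tag{2}$$
The first bound is at most $z_f+z_{f^+}+0.022$, so (b) gives
$$z_f+z_{f^+}>1/2.\tag{3}$$

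**Case 2: $s>0.01$.** By (2) and (3),
$$u_{f^+}-u_f\ge s(z_f+z_{f^+})-2\delta>\delta,$$
which is impossible because $f$ is good.

**Case 3: $|s|\le0.01$.** Now $|u_v-z(\mathcal N(v))|\le0.02$ for every vertex $v$. If $v$ is good, then $z(\mathcal N(v))>1/2$ by (b), so $\mathcal N(v)$ meets $\{f,f^+\}$ by (3). Thus $v=f^-$ or $v\in\mathcal N(f^+)$. Since $f$ has no good predecessor, all good vertices lie in $\mathcal N(f^+)$. By (a),
$$u_{f^+}\ge(1-z_*-\delta)-0.02>0.86.$$
Since $z_*\ge0.09$, this contradicts (c). □

### 4.3 Reporting a distribution with binary actions

From now on $k=10^9$. In the next lemma, $g_j(p)$ is the expected profit of the $j$-th bet when the outcome has distribution $p$. The bit $a_j$ says whether the bet is accepted, and $R(a,p)$ is the average regret of these decisions.

**Lemma 4.4.** *Let $W$ be a finite set with $|W|\ge2$, and let $d\ge4k^2\ln|W|$ be an integer. There are affine functions $g_1,\dots,g_{kd}:\Delta(W)\to[-1,1]$ and a map $D:\{0,1\}^{kd}\to\Delta(W)$ such that, for all $a$ and $p$,*
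$$\|D(a)-p\|\le\frac8k+4k\,R(a,p),\qquad\text{where}\quad R(a,p)=\frac1{kd}\sum_{j=1}^{kd}\Big(\max(g_j(p),0)-a_jg_j(p)\Big).$$

*Proof.* Choose vectors $c_w\in\{\pm1\}^d$, for $w\in W$, such that $|\langle c_v,c_w\rangle|\le d/k$ whenever $v\ne w$. These exist because, by Hoeffding's inequality, a random pair fails with probability at most $2e^{-d/(2k^2)}\le2/|W|^2$, and there are fewer than $|W|^2/2$ pairs.

Let $\mu_i(p)=p(\{w:c_w(i)=1\})$, so that $2\mu_i(p)-1=\sum_vp_vc_v(i)$. Then $\frac1d\sum_ic_w(i)(2\mu_i(p)-1)$ is within $1/k$ of $p_w$. Hence, for all $p,q\in\Delta(W)$,
$$\|p-q\|\le\frac2k+\frac2d\sum_{i=1}^d|\mu_i(p)-\mu_i(q)|.\tag{4}$$

Index the bets by $(i,t)\in[d]\times[k]$, and set
$$g_{i,t}(p)=\mu_i(p)-t/k.$$
For each $i$, at least $k|\mu_i(p)-\mu_i(q)|-3$ of the prices $t/k$ lie between $\mu_i(p)$ and $\mu_i(q)$ at distance at least $1/k$ from both. For such a price, one of $g_{i,t}(p)$ and $g_{i,t}(q)$ is at least $1/k$, and the other is at most $-1/k$. Whatever the bit $a_{i,t}$ is, its summand in $R(a,p)$ or in $R(a,q)$ is then at least $1/k$. All summands are nonnegative, so
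$$kd\,\big(R(a,p)+R(a,q)\big)\ge\sum_{i=1}^d\Big(|\mu_i(p)-\mu_i(q)|-\frac3k\Big).$$
Together with (4), this gives
$$\|p-q\|\le\frac8k+2k\big(R(a,p)+R(a,q)\big).$$
Let $D(a)$ be a minimizer of the continuous function $R(a,\cdot)$ on $\Delta(W)$, and take $q=D(a)$. □

### 4.4 A game between two teams

#### 4.4.1 The game

Given a large integer $d$, let $M$ be the largest odd integer with $4k^2\ln(8M+2)\le d$. Thus $M=2^{\Omega(d)}$. Fix an instance of Mismatch of size $M$, with its graph $G$.

**Players and actions.** Let $W=([M]\times[4])\cup\{*\}$. We regard $\Delta(V\cup\{*\})$ as a subset of $\Delta(W)$. Apply Lemma 4.4 to $W\times\{0,1\}$ to obtain $g_j^A,D^A,R^A$, and to $W$ to obtain $g_j^B,D^B,R^B$. None of these depends on the instance.

Alice and Bob each have a team of $kd$ binary-action players. The action profiles of the teams are denoted by $a,b\in\{0,1\}^{kd}$.

**Alice's computation.** Let $\sigma$ be the permutation of $W$ that exchanges $(i,1)$ with $(\pi(i),2)$ for every $i\in[M]$ and fixes everything else. Alice knows the affine map $\Phi:\Delta(W)\to\Delta(W\times\{0,1\})$ given by
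$$\Phi(z)_{w,0}=z_w/2,\qquad\Phi(z)_{w,1}=z_{\sigma(w)}/2.$$

**Bob's computation.** Bob knows $V$ and all edges except those from layer 1 to layer 2. For $z\in\Delta(V\cup\{*\})$ we have
$$z_{v^+}=z_{\sigma(v)}\ \text{ for } v\in X\times\{1\},\qquad z_{v^-}=z_{\sigma(v)}\ \text{ for } v\in Y\times\{2\}.$$
These identities also hold when the neighbour is missing, because then $\sigma(v)\notin V$ and both sides are $0$.

So, apart from the constant $z_{o^-}=0$, each of the numbers $z_{v^-},z_v,z_{v^+},z_*$ in (1) is twice a coordinate of $\Phi(z)$, and Bob knows which coordinate. For any $p\in\Delta(W\times\{0,1\})$, define $\hat u_v(p)$ by formula (1), using twice the same coordinates of $p$. Set $\hat u_*(p)=0.8$.

As a function of those four numbers on $[0,2]^4$, formula (1) is Lipschitz in each, with respective constants $1.1$, $1$, $2.9$ and $3$. These sum to $8$, so
$$|\hat u_w(p)-u_w(z)|\le16\,\|p-\Phi(z)\|\qquad\text{for all } w\in V\cup\{*\}.\tag{5}$$
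For every $a$, Bob fixes a strategy $r(a)\in V\cup\{*\}$ that maximizes $\hat u_w(D^A(a))$ over $w$.

**Utilities.** The $j$-th members of the two teams receive
$$U_j^A(a,b)=a_j\cdot g_j^A\big(\Phi(D^B(b))\big),\qquad U_j^B(a,b)=b_j\cdot g_j^B\big(e_{r(a)}\big).$$
These payoffs lie in $[-1,1]$. Those of Alice's team are determined by $\pi$, and those of Bob's team by $X$ and $Y$. No player's payoff depends on the actions of her teammates.

#### 4.4.2 Analysis of the game

To cover both theorems, we allow the actions within a team to be correlated. A player's regret is still her best expected payoff from a fixed action, minus her actual expected payoff.

**Lemma 4.5.** *Let $a$ and $b$ be independent random profiles such that the average regret in each team is at most $1/k^2$. If Bob knows the distribution of $b$, then the parties can solve Mismatch with $O(\log M)$ bits of communication.*

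*Proof.* Let $z=\mathsf E[e_{r(a)}]$ be the distribution of $r(a)$, and let $\bar z=\mathsf E[D^B(b)]$. Bob knows $\bar z$.

The profiles $a$ and $b$ are independent, and $g_j^B$ is affine. So Bob's $j$-th player has expected payoff $\mathsf E[b_j]\,g_j^B(z)$, while her best action would give $\max(g_j^B(z),0)$. The average regret of Bob's team is therefore $\mathsf E[R^B(b,z)]$. In the same way, that of Alice's team is $\mathsf E[R^A(a,\Phi(\bar z))]$. Lemma 4.4 gives
$$\|\bar z-z\|\le\mathsf E\|D^B(b)-z\|\le\frac{12}k,\qquad\mathsf E\|D^A(a)-\Phi(\bar z)\|\le\frac{12}k.\tag{6}$$
Since $\|\Phi(\bar z)-\Phi(z)\|=\|\bar z-z\|/2$, it follows that $\mathsf E\|D^A(a)-\Phi(z)\|\le18/k$.

By (5) and the choice of $r(a)$, every $a$ satisfies
$$\max_wu_w(z)-u_{r(a)}(z)\le32\,\|D^A(a)-\Phi(z)\|.$$
Taking expectations,
$$\max_wu_w(z)-\sum_wz_wu_w(z)\le\frac{576}k<10^{-6}.$$

Lemma 4.3 now provides an end $v$ with $u_v(z)>3/4$. The three coefficients in (1) are nonnegative and sum to $3$. So either $v=o$, or some $w\in\mathcal N(v)$ has $z_w>1/4$, and hence $\bar z_w>1/5$ by (6).

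Bob announces $o$ and the at most four vertices $w\in V$ with $\bar z_w>1/5$. One of these vertices, or one of their neighbours, is an end. The parties can determine the neighbours of any given vertex with $O(\log M)$ bits: Alice evaluates $\sigma$, and Bob knows the rest. A constant number of such exchanges finds an end, and with it a solution of Mismatch. □

Lemmas 4.2 and 4.5 together give the following.

**Corollary 4.6.** *Suppose that on every instance, with probability at least $2/3$, a protocol leaves Bob with the distribution of $b$ from a pair $(a,b)$ as in Lemma 4.5. Then it communicates at least $\Omega(M)-O(\log M)=2^{\Omega(d)}$ bits.*

### 4.5 Two-player game

*Proof of Theorem 2.1.* Let $d=\lfloor(\log_2N)/k\rfloor$. Merge each team into a single player, who chooses a profile in $\{0,1\}^{kd}$ and receives the average payoff of the team. Duplicate actions so that each player has exactly $N$.

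A team member's payoff depends on her team's profile only through her own bit. Thus a best reply of the merged player optimizes each bit separately, and the merged player's regret equals the average regret of the team.

For $\epsilon\le1/k^2$, every $\epsilon$-Nash equilibrium therefore satisfies the hypothesis of Lemma 4.5. By Corollary 4.6, finding one takes $2^{\Omega(d)}\ge N^{c}$ bits, for an absolute constant $c>0$ and all large $N$. Take $\epsilon=\min(c,1/k^2)$. □

### 4.6 $n$-player game

*Proof of Theorem 2.2.* Let $d=\lfloor n/(2k)\rfloor$. Use the game of Section 4.4, and give Alice $n-2kd$ further players whose payoffs are identically zero. For large $n$, each team has $kd\ge n/3$ members.

Every regret is at most $1$, since the functions $g_j^A$ and $g_j^B$ take values in $[-1,1]$. In an $(\epsilon,\epsilon)$-weak approximate Nash equilibrium, the average regret in each team is thus at most
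$$\epsilon+\frac{\epsilon n}{kd}\le4\epsilon.$$
For $\epsilon\le1/(4k^2)$, Corollary 4.6 gives a lower bound of $2^{\Omega(d)}\ge2^{cn}$ bits, for an absolute constant $c>0$ and all large $n$. Take $\epsilon=\min(c,1/(4k^2))$. □

## 5 An Open Problem: An Elementary Quadratic Bound

The population game has $O(M)$ strategies and encodes a problem of communication complexity $\Omega(M)$. The polynomial loss in Theorem 2.1 occurs only afterwards, when each action is made to describe an entire distribution. Can formula (1) be implemented economically enough to give a short proof of the $N^{2-o(1)}$ bound of [GR18], or even a bound of $\Omega(N^2)$?
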